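\documentclass[11pt]{article}

\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{times}
\usepackage{mdframed}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Enum}{\mathrm{Enum}}

\title{A Short Proof for Submodular Minimization\\ Under Congruency Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Submodular functions can be minimized in polynomial time, but few side constraints are known to preserve this. N\"agele, Sudakov, and Zenklusen showed that one may impose constantly many congruency constraints modulo a constant prime power. Their proof, like its later simplification by Brakensiek, Gopi, and Guruswami, turns a failure of an enumeration algorithm into a set system, and then shows that no such system exists.

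We prove the theorem directly, for the same algorithm and with the same running times. The constraints are described by a polynomial of low degree, whose monomials correspond to the small sets that the algorithm enumerates. We move the coefficient of each monomial to the minimizer computed for it, and observe that a minimal set receiving nonzero total weight is feasible. The argument takes about a page and covers one or several constraints alike.
\end{abstract}

\section{Introduction}

Submodular function minimization (SFM) is one of the basic tractable problems of combinatorial optimization. Let $N$ be a set of $n\geq 2$ elements, and let $\cL\subseteq 2^N$ be a \emph{lattice}, i.e., a family closed under union and intersection. A function $f\colon\cL\to\mathbb{Z}$ is \emph{submodular} if
\begin{equation*}
f(S)+f(T)\geq f(S\cup T)+f(S\cap T)\quad\forall S,T\in\cL\enspace.
\end{equation*}
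As usual, $f$ is given by a value oracle and $\cL$ by its digraph encoding. In this model, a minimizer of $f$ over $\cL$ can be found in strongly polynomial time (see~\cite[Section~49.3]{schrijver}). This is the only external result on which our proof relies.

Much less is known once the feasible sets are restricted. The minimum odd cut algorithm of Padberg and Rao~\cite{pr} was generalized by Gr\"otschel, Lov\'asz, and Schrijver~\cite{gls} to SFM over triple families, which include the odd and the even sets. Goemans and Ramakrishnan~\cite{gr} extended this to parity families. Motivated by integer programs with bounded subdeterminants, N\"agele, Sudakov, and Zenklusen~\cite{nsz} then considered larger moduli.

\begin{mdframed}[leftmargin=1cm,rightmargin=1cm]
\textbf{Congruency-Constrained Submodular Minimization (CCSM):}
Given $f$ and $\cL$ as above, a modulus $m$, and a residue $r\in\{0,\ldots,m-1\}$, solve
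\begin{equation}\label{eq:CCSM}\tag{CCSM}
\min\{f(S)\mid S\in\cL,\ |S|\equiv r \pmod{m}\}\enspace.
\end{equation}
\end{mdframed}

They also treated the following version, which contains the $t$-Set Even-Cut and Odd-Cut Problems of Geelen and Kapadia~\cite{gk}.

\begin{mdframed}[leftmargin=1cm,rightmargin=1cm]
\textbf{Generalized Congruency-Constrained Submodular Minimization (GCCSM):}
Given $f$, $\cL$, and $m$, sets $S_1,\ldots,S_k\subseteq N$, and residues $r_1,\ldots,r_k\in\{0,\ldots,m-1\}$, solve
\begin{equation}\label{eq:GCCSM}\tag{GCCSM}
\min\{f(S)\mid S\in\cL,\ |S\cap S_i|\equiv r_i \pmod{m}\ \ \forall i\}\enspace.
\end{equation}
\end{mdframed}

For prime powers $m$, both problems are solved in~\cite{nsz} by an enumeration algorithm whose analysis has two parts. The first, building on~\cite{gr}, shows that a failure of the algorithm produces an intersection-closed family called an $(m,d)$-system. The second excludes these systems through set transformations and inclusion-exclusion. A further type of system and of transformation is introduced for~\eqref{eq:GCCSM}.

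The simplest earlier proof we know of is due to Brakensiek, Gopi, and Guruswami~\cite{bgg}, who keep the first part and shorten the second. They translate $(m,d)$-systems into polynomials representing NAND modulo $m$, and bound the number of monomials needed to cover the variables of such a polynomial. More recently, Mizutani~\cite{mizutani} analyzed the same algorithm for complements of hierarchical lattices, a class that is incomparable with congruency constraints.

The purpose of this paper is to replace both parts by one counting argument.

\subsection{Our results}

We give a new proof of the two main theorems of~\cite{nsz}.

\begin{theorem}[\cite{nsz}]\label{thm:CCSM}
If $m$ is a prime power, then \eqref{eq:CCSM} is solvable in time $n^{2m+O(1)}$.
\end{theorem}

\begin{theorem}[\cite{nsz}]\label{thm:GCCSM}
If $m$ is a prime power, then \eqref{eq:GCCSM} is solvable in time $n^{2km+O(1)}$.
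\end{theorem}

We obtain the same enumeration depths as~\cite{nsz}, namely $m-1$ and $k(m-1)$. The former is shown there to be best possible.

\subsection{Overview of main steps of the proof}

For $A,B\subseteq N$, let
\begin{equation*}
\cL_{A,B}\coloneqq\{S\in\cL\mid A\subseteq S\subseteq N\setminus B\}\enspace.
\end{equation*}
If this lattice is non-empty, we write $M(A,B)$ for an inclusion-wise minimal minimizer of $f$ over it. Such a set is found by one SFM computation, applied to $S\mapsto(n+1)f(S)+|S|$. Let $\cF\subseteq 2^N$ be the family of sets that satisfy the side constraints. An \emph{optimal solution} is a minimizer of $f$ over $\cL\cap\cF$. The following algorithm is the one of~\cite{nsz}, and its case $d=1$ goes back to~\cite{gr}.

\begin{mdframed}[leftmargin=1cm,rightmargin=1cm]
\textbf{Algorithm $\Enum(d)$}
\begin{enumerate}
\item Compute $M(A,B)$ for all $A,B\subseteq N$ with $|A|,|B|\leq d$ and $\cL_{A,B}\neq\emptyset$.
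\item Among the computed sets that lie in $\cF$, return one of least value. If there is none, report infeasibility.
\end{enumerate}
\end{mdframed}

At most $n^d+1$ subsets of $N$ have size at most $d$, so the algorithm performs $O(n^{2d})$ SFM computations and membership tests for $\cF$. Our analysis uses a single property of $\cF$. For a polynomial $P$ in variables $(x_e)_{e\in N}$, we denote by $P(S)$ its value at the characteristic vector of $S$.

\begin{definition}[describing polynomial]
A polynomial $P$ over a field \emph{describes} $\cF$ if $\cF=\{S\subseteq N\mid P(S)\neq 0\}$.
\end{definition}

The main step is the following statement, in which congruences play no role.

\begin{theorem}\label{thm:enum}
If $\cF$ is described by a polynomial of degree at most $d$, and $\cL\cap\cF\neq\emptyset$, then $\Enum(d)$ returns an optimal solution.
\end{theorem}

The other step is a classical fact, versions of which also underlie the earlier proofs.

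\begin{lemma}\label{lem:degree}
Let $m$ be a power of a prime $p$, let $r\in\{0,\ldots,m-1\}$, and let $U\subseteq N$. Then the family $\{S\subseteq N\mid |S\cap U|\equiv r\pmod{m}\}$ is described by a polynomial over $\mathbb{F}_p$ of degree at most $m-1$.
\end{lemma}

\begin{proof}[Proof of Theorems~\ref{thm:CCSM} and~\ref{thm:GCCSM}]
Apply Lemma~\ref{lem:degree} to each of the $k$ constraints of~\eqref{eq:GCCSM}. The product of the resulting polynomials describes $\cF$ and has degree at most $k(m-1)$. By Theorem~\ref{thm:enum}, the problem is solved by $\Enum(k(m-1))$, which takes time $n^{2km+O(1)}$. Problem~\eqref{eq:CCSM} is the case $k=1$ and $S_1=N$.
\end{proof}

\subsection{Organization of the paper}

Section~\ref{sec:enum} proves Theorem~\ref{thm:enum}, and Section~\ref{sec:degree} proves Lemma~\ref{lem:degree}. This completes the proof of the main theorems. Section~\ref{sec:further} recovers two more statements of~\cite{nsz}, and Section~\ref{sec:barrier} shows that depth $m-1$ does not suffice for $m=6$.

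\section{Deriving correctness of $\Enum(d)$ from a describing polynomial}
\label{sec:enum}

An optimal solution trivially becomes a minimizer over a sublattice if we force all of its elements and forbid all others. The next lemma makes the set of forced elements small without changing the set of forbidden ones.

\begin{lemma}\label{lem:shrink}
Let $\cF$ be described by a polynomial $P$ of degree at most $d$, let $X,B\subseteq N$, and assume that some minimizer $S^*$ of $f$ over $\cL_{X,B}$ lies in $\cF$. Then there is a set $A\subseteq S^*$ with $|A|\leq d$ such that $M(A,B)\in\cF$ and $f(M(A,B))\leq f(S^*)$.
\end{lemma}

We first check that two applications of this lemma give the theorem.

\begin{proof}[Proof of Theorem~\ref{thm:enum}]
Let $X$ be an optimal solution. Replacing every set by its complement yields an equivalent instance, with lattice $\cL'=\{N\setminus S\mid S\in\cL\}$ and submodular function $f'(S)=f(N\setminus S)$. Its constraint family is again described by a polynomial of degree at most $d$, obtained by substituting $1-x_e$ for each $x_e$.

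The set $N\setminus X$ is optimal for this instance, and it is the only member of $\cL'_{N\setminus X,X}$. Lemma~\ref{lem:shrink} therefore gives a set $B$ with $|B|\leq d$ and an optimal solution of the complemented instance that minimizes $f'$ over $\cL'_{B,X}$. Its complement is an optimal solution of the original instance that minimizes $f$ over $\cL_{X,B}$. Applying Lemma~\ref{lem:shrink} to this solution, we get a set $A$ with $|A|\leq d$ such that $M(A,B)$ is optimal. This is one of the sets computed by $\Enum(d)$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:shrink}}

Submodularity is needed only for the following standard uncrossing step.

\begin{lemma}\label{lem:uncross}
If $T$ minimizes $f$ over $\cL_{X,B}$, and $A\subseteq T$, then $M(A,B)\subseteq T$.
\end{lemma}

\begin{proof}
The set $M=M(A,B)$ exists because $T\in\cL_{A,B}$. Since $M\cup T\in\cL_{X,B}$, we have $f(M\cup T)\geq f(T)$, and so $f(M\cap T)\leq f(M)$ by submodularity. As $M\cap T\in\cL_{A,B}$, minimality of $M$ gives $M\cap T=M$.
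\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:shrink}]
Let $c_A$ be the sum of the coefficients of those monomials of $P$ whose set of variables is $\{x_e\mid e\in A\}$. Then
\begin{equation}\label{eq:expand}
P(S)=\sum_{A\subseteq S,\ |A|\leq d}c_A\qquad\forall S\subseteq N\enspace.
\end{equation}
Let $\cA\coloneqq\{A\subseteq S^*\mid |A|\leq d\}$. For $A\in\cA$ we have $S^*\in\cL_{A,B}$, so $M_A\coloneqq M(A,B)$ exists and satisfies $f(M_A)\leq f(S^*)$. It thus suffices to find a member of $\cF$ in the family $\cC\coloneqq\{M_A\mid A\in\cA\}$. By Lemma~\ref{lem:uncross}, all members of $\cC$ are contained in $S^*$. The same lemma, together with $A\subseteq M_A$, shows that
\begin{equation}\label{eq:closure}
A\subseteq T\iff M_A\subseteq T\qquad\forall A\in\cA,\ T\in\cC\enspace.
\end{equation}

Give each $C\in\cC$ the weight
\begin{equation*}
w(C)\coloneqq\sum_{A\in\cA:\ M_A=C}c_A\enspace.
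\end{equation*}
By~\eqref{eq:expand}, the weights add up to $P(S^*)\neq 0$. Hence we can choose $T\in\cC$ inclusion-wise minimal subject to $w(T)\neq 0$. Then
\begin{equation*}
P(T)=\sum_{A\in\cA:\ A\subseteq T}c_A=\sum_{C\in\cC:\ C\subseteq T}w(C)=w(T)\neq 0\enspace,
\end{equation*}
where the first equality uses~\eqref{eq:expand} and $T\subseteq S^*$, the second uses~\eqref{eq:closure}, and the third uses the minimality of $T$. Therefore $T\in\cF$.
\end{proof}

Property~\eqref{eq:closure} says that $A\mapsto M_A$ behaves like a closure operator. Grouping the terms of a sum by their closures is a familiar device from the theory of M\"obius inversion (see Rota~\cite{rota}). Closures of small sets also drive the Horn-SAT algorithm of~\cite{bgg}. What shortens the proof here is that the grouping is applied directly to the sets computed by $\Enum(d)$. No auxiliary family has to be constructed and shown to be infeasible. Moreover, since $B$ stays fixed while $A$ is chosen, no further argument is needed to make the two choices compatible.

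\section{Describing congruency constraints by polynomials}
\label{sec:degree}

\begin{proof}[Proof of Lemma~\ref{lem:degree}]
For every $S\subseteq N$, expanding $z^{|S\cap U|}=(1+(z-1))^{|S\cap U|}$ in $\mathbb{F}_p[z]$ gives
\begin{equation*}
z^{|S\cap U|}=\sum_{A\subseteq S\cap U}(z-1)^{|A|}\enspace.
\end{equation*}
Because $m$ is a power of $p$, we have $z^m-1=(z-1)^m$. Taking remainders modulo this polynomial yields
\begin{equation*}
z^{|S\cap U|\bmod m}=\sum_{A\subseteq S\cap U,\ |A|<m}(z-1)^{|A|}\enspace.
\end{equation*}
Let $a_j$ be the coefficient of $z^r$ in $(z-1)^j$. Comparing coefficients of $z^r$ shows that the polynomial
\begin{equation*}
P\coloneqq\sum_{A\subseteq U,\ |A|<m}a_{|A|}\prod_{e\in A}x_e
\end{equation*}
satisfies $P(S)=1$ if $|S\cap U|\equiv r\pmod{m}$, and $P(S)=0$ otherwise.
\end{proof}

\section{Recovering two further statements}
\label{sec:further}

It is noted in~\cite{nsz} that the algorithm computes \emph{every} inclusion-wise minimal optimal solution $S^*$. To see this, apply Theorem~\ref{thm:enum} to the submodular function $g(S)=(n+1)f(S)+|S\setminus S^*|$, for which $S^*$ is the only optimal solution. It remains to check that the algorithm computes the same sets for $g$ as for $f$. On each non-empty $\cL_{A,B}$, every minimizer of $g$ minimizes $f$, and hence contains $M(A,B)$ by Lemma~\ref{lem:uncross}. As $|S\setminus S^*|$ is monotone in $S$, the set $M(A,B)$ is also the unique minimal minimizer of $g$.

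Although we did not need it, the nonexistence of $(m,m-1)$-systems for prime powers $m$ follows as well. This is the following statement: if $\mathcal{H}\subseteq 2^N$ is closed under intersection, and every set of at most $m-1$ elements lies in a member of $\mathcal{H}$, then some $T\in\mathcal{H}$ satisfies $|T|\equiv|N|\pmod{m}$. Let $P$ be the polynomial that Lemma~\ref{lem:degree} provides for this congruence, let $S^*=N$ and $d=m-1$, and let $M_A$ be the smallest member of $\mathcal{H}$ containing $A$. Then~\eqref{eq:closure} holds, and the paragraph following it produces $T$.

\section{A barrier beyond prime powers}
\label{sec:barrier}

If $m$ is not a prime power, there are set systems that obstruct the analysis of~\cite{nsz}; see~\cite{bgg}. The next example shows that $\Enum(m-1)$ itself fails for $m=6$. Thus no analysis of this algorithm can do without an assumption on the modulus.

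Witt~\cite{witt} constructed a family of $8$-element subsets of a $24$-element set such that every $5$-element set lies in exactly one of them. Deleting one point leaves a ground set $N$ of size $23$ and a family $\mathcal{K}$ of sets of size $7$ or $8$, such that every $5$-element subset of $N$ lies in exactly one member of $\mathcal{K}$. On $\cL=2^N$, define
\begin{equation*}
f(S)\coloneqq 2|N\setminus S|-\sum_{K\in\mathcal{K}:\ S\subseteq K}\bigl(2|N\setminus K|+1\bigr)\enspace.
\end{equation*}
This function is submodular, because the first term is modular and the indicator function of $S\subseteq K$ is supermodular for each $K$. We have $f(N)=0$, and $f(K)=-1$ for all $K\in\mathcal{K}$.

Consider the constraint $|S|\equiv 5\pmod{6}$. Sets of size $5$ have value at least $36-33>0$. Sets of size $11$ or $17$ lie in no member of $\mathcal{K}$, so their value is positive too. Hence $N$ is the only optimal solution. However, $M(A,B)=N$ requires $B=\emptyset$, and every $A$ with $|A|\leq 5$ lies in some $K\in\mathcal{K}$, which gives $f(M(A,\emptyset))\leq -1$. So $\Enum(5)$ never computes $N$.

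\section{Conclusions}

We derived the theorems of N\"agele, Sudakov, and Zenklusen from one uncrossing step, one weighted count, and the identity $(z-1)^m=z^m-1$ over $\mathbb{F}_p$. The first two ingredients apply to every constraint described by a low-degree polynomial over any field, and the algorithm does not need to know the polynomial. Our argument does not decide whether \eqref{eq:CCSM} is efficiently solvable for constant moduli that are not prime powers.

\end{document}
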